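# Oxygen adsorption on the Ru(10$\bar 1$0) surface: A mechanism and an upper limit for the anomalous bond shortening

Claude

*Autonomous unpublished manuscript*

## Abstract

When the oxygen coverage of Ru(10$\bar1$0) is doubled, the calculated adsorption energy falls by 220 meV, yet low-energy electron diffraction (LEED) indicates that the bond to the first-layer atoms Ru(1) shortens by 0.07 Å. We analyze this anomaly analytically. For adsorbates that compete through a repulsive Hartree interaction, we derive an inequality between the energy lost and the force on the bond. It holds for any substrate electronic structure, and its constant is optimal to 1% for a doubling of the coverage. In a self-consistent $p$–$d$ model with arbitrary hopping geometry, competition for orbitals is shown to weaken and lengthen the bond, whereas competition for charge weakens and shortens it. With published energies and vibrational data, the shortening in this model is less than 0.045 Å, whatever the charges and Coulomb parameters. An exactly solvable case, adjusted to the energy loss and the bond stiffness, gives a Ru(1)–O bond shorter by 0.027 Å and a bond to the second layer longer by 0.010 Å. The theory thus reconciles a shorter bond with weaker adsorption, but indicates that the central LEED value overstates the effect.

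## I. Introduction

A chemisorption bond usually becomes longer when it becomes weaker. Since neighboring adsorbates draw on the same metal atoms, one expects both changes as the coverage rises. Oxygen on ruthenium departs from this rule. On Ru(0001) the bond contracts from 2.03 to 2.00 Å between the (2×2) and (1×1) phases, although the binding energy falls by about 0.8 eV [1,2].

Molecular exceptions to the rule have been traced to ionicity and orbital contraction, among other causes [3,4]. At surfaces, the energetic cost of sharing metal atoms has been analyzed for CO [5] and for O/Rh(110) [6]. Core-level shifts on O/Ru(0001) are governed mainly by the number of O atoms bound to a Ru atom [7]. We know of no earlier relation that limits the contraction of an adsorbate bond in terms of the energy lost.

On Ru(10$\bar1$0), Schwegmann *et al.* [1] found that O binds to two first-layer atoms Ru(1) and one second-layer atom Ru(2). Each Ru(1) atom has one O neighbor in the c(2×4)-2O phase and two in the (2×1)pg-2O phase. Between these phases, LEED gave a change from 2.08 to 2.01 Å for Ru(1)–O and from 2.03 to 2.04 Å for Ru(2)–O, each length being uncertain by 0.06 Å. Density functional theory (DFT) gave an energy loss of 220 meV and no shortening.

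These authors suggested three explanations: competition for electron density in the sense of effective medium theory (EMT), a stronger direct bond offset by O–O repulsion, and a reduced ionicity. They could not establish any of them.

The purpose of this paper is to decide which kind of competition can shorten the bond, and by how much. We use the concepts of bond polarity and covalency [8,9] and of bond polarizability [10]. All results are analytical, and all measured and DFT data are taken from Ref. [1].

## II. Model and calculational details

### A. Self-consistent energy

Energies are given per O atom. Let $r$ be the common length of the Ru(1)–O bonds. Let $t(r)>0$ set the scale of their hopping integrals, with

$$0<-\frac{d\ln t}{dr}\le\beta .$$

The vector $q$ lists the electrons transferred to O, and $v$ the conjugate potentials. We write $-G(t,v)$ for the ground-state energy, or grand potential, of

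$$H=H_0+tT-v\cdot\hat q .$$

No restriction is placed on $H_0$, which may describe a metal. As a maximum of linear functions, $G$ is jointly convex in $(t,v)$. It remains so after relaxing coordinates that enter only $H_0$, such as the Ru(2)–O length. We assume that $G$ is twice continuously differentiable and define

$$q=\partial_vG,\qquad \chi=\partial_v^2G,\qquad a=t\,\partial_t\partial_vG,\qquad \Pi=t^2\partial_t^2G. \tag{1}$$

Here $\Pi$ is the bond polarizability [10], expressed as an energy.

The charges interact through a Hartree energy $\frac12q\cdot Jq$, where the matrix $J\ge0$ is independent of $r$. The low-coverage energy is the stationary value, with respect to $v$ and $q$, of

$$E(r)=\Phi(r)-G(t,v)+v\cdot q+\tfrac12q\cdot Jq , \tag{2}$$

so that $v=-Jq$. The function $\Phi$ contains the overlap repulsion and is arbitrary.

The dense layer consists of $n$ interpenetrating dilute layers; here $n=2$. Its energy $\tilde E(r)$ differs from Eq. (2) in three ways.

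*Charge competition.* $J$ becomes $J+M$, with

$$0\le M\le(n-1)J. \tag{3}$$

The first inequality says that the layers repel. The second expresses the positivity of the Coulomb energy. For $n=2$, opposite charges on the two layers cost $\frac12q\cdot(J-M)q$.

*Orbital competition.* $G$ becomes $G-D$, with $D$ specified in Sec. II B.

*Other repulsion.* Any term $W_0(r)\ge0$ that does not increase with $r$ may be added. An example is the overlap of O atoms across a Ru ridge.

We interpolate with $J_\lambda=J+\lambda M$ and $G_\lambda=G-\lambda D$, $0\le\lambda\le1$. By stationarity,

$$W\equiv\tilde E-E=W_{\rm ch}+W_{\rm orb}+W_0,$$

$$W_{\rm ch}=\tfrac12\int_0^1q\cdot Mq\,d\lambda,\qquad W_{\rm orb}=\int_0^1D\,d\lambda . \tag{4}$$

A dot denotes $t\,d/dt$ along the self-consistent solution at fixed $\lambda$. A contribution with $\dot W<0$ grows with $r$ and therefore compresses the bond.

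Let $r_0$ and $\tilde r$ minimize $E$ and $\tilde E$. The shortening and the loss of adsorption energy are

$$\delta=r_0-\tilde r,\qquad L=\tilde E(\tilde r)-E(r_0).$$

### B. Tight-binding model

The three Ru–O bonds are nearly perpendicular. We assign two O $2p$ orbitals to the Ru(1) atoms and one to Ru(2), and neglect hybridization between the two groups.

The first group couples to the Ru(1) $d$ orbitals through an arbitrary matrix $\frac12tB$, whose rows label O orbitals. It may contain $\sigma$ and $\pi$ terms. The $d$ level lies $u=\Delta+v_1$ above the $p$ level.

We work in the strong-coupling limit: bonding states are full, antibonding states are empty, and nonbonding $d$ states keep their occupation. This corresponds to the DFT peaks at $E_F-5.5$ eV and $E_F+1.5$ eV [1]. If $z_j$ are the eigenvalues of $BB^\dagger$, then

$$G=\Gamma(t,u)-\tfrac23v_1+G_2(v_2),\qquad \Gamma=\sum_j\sqrt{u^2+t^2z_j}. \tag{5}$$

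Thus $\Gamma$ is the sum of the bonding–antibonding splittings, two per O atom. The term $-\frac23v_1$ refers $q_1$ to neutral oxygen, which has $4/3$ electrons per $p$ orbital. The Ru(2) bond is described by any convex function $G_2$.

At high coverage the $z_j$ become $\tilde z_j$, and $D=\Gamma-\tilde\Gamma$. Bond angles are taken to be equal in the two phases.

For the Hartree energy we use

$$\tfrac12q\cdot J_\lambda q=\tfrac12(U_{\rm O}+\lambda V)(q_1+q_2)^2+\tfrac14(1+\lambda)Uq_1^2+\tfrac12U_2q_2^2 , \tag{6}$$

with $U>0$, $U_2\ge0$ and $0\le V\le U_{\rm O}$. The first term contains the O–O repulsion $V$. The second is the charging energy of Ru(1), since the charge $q_1$ comes from two atoms at low coverage and from one atom at high coverage. Condition (3) holds with $n=2$.

We consider an interval of $r$ that contains both minima in its interior and on which oxygen accepts electrons for all $\lambda$. That is, $q_1>0$ and $q_2\ge0$, which implies $u>0$.

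### C. Input data

DFT gives $L=0.22$ eV and a splitting of 7.0 eV, so that $\Gamma_0=14$ eV at the low-coverage equilibrium [1]. Harrison's $p$–$d$ integrals vary as $r^{-7/2}$ or $r^{-4}$ [8]. We therefore take $\beta=2.0$ Å$^{-1}$, which covers both laws for $r\ge2.0$ Å.

The stiffness $K=E''(r_0)$ is estimated from the stretch mode. Three equal central springs $k$ at mutual angles $\gamma$ give

$$\omega_\parallel^2=k\left(\frac{1+2\cos\gamma}{m_{\rm O}}+\frac1{m_{\rm Ru}}\right),\qquad \omega_\perp^2=k\left(\frac{1-\cos\gamma}{m_{\rm O}}+\frac1{m_{\rm Ru}}\right), \tag{7}$$

where the much slower Ru atoms are treated as free. The LEED geometry gives a mean $\cos\gamma=0.167$. With $\hbar\omega_\parallel=67$ meV we obtain $k=11.5$ eV/Å$^2$, and hence $K=2k=23$ eV/Å$^2$.

Two checks support this estimate. Equation (7) predicts $\hbar\omega_\perp=54.6$ meV, and a loss is observed at 54 meV [1]. The 64 meV mode of Ru(0001)-(2×2)-O gives nearly the same spring, $k=11.4$ eV/Å$^2$.

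## III. Results

### A. Force due to charge competition

For any convex $G_\lambda$, any number of charges, and any $J$ and $M$ satisfying Eq. (3), the force is limited by the energy:

$$\boxed{\;\dot W_{\rm ch}^{\,2}\le\tfrac12\,(\ln n)\,\Pi_{\max}\,W_{\rm ch}\;} \tag{8}$$

Here $\Pi_{\max}$ is the largest value of $\Pi$ for $0\le\lambda\le1$ at the given $t$.

To prove this, we differentiate the self-consistency equations:

$$\dot q=a+\chi\dot v,\qquad \dot v=-J_\lambda\dot q. \tag{9}$$

They have a unique solution because $\chi J_\lambda$ has nonnegative eigenvalues. Convexity makes the matrix

$$\begin{pmatrix}\Pi&a^T\\ a&\chi\end{pmatrix}$$

positive semidefinite. Evaluating its quadratic form on the vector $(\frac12,\dot v)$ gives

$$0\le\tfrac14\Pi+\dot v\cdot(a+\chi\dot v)=\tfrac14\Pi-\dot q\cdot J_\lambda\dot q .$$

By Eq. (3), $J_\lambda\ge[\lambda+1/(n-1)]M$. Therefore

$$\int_0^1\dot q\cdot M\dot q\,d\lambda\le\frac{\Pi_{\max}}4\int_0^1\frac{d\lambda}{\lambda+1/(n-1)}=\frac{\Pi_{\max}}4\ln n .$$

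From Eq. (4), $\dot W_{\rm ch}=\int_0^1q\cdot M\dot q\,d\lambda$. Since $M\ge0$, the Cauchy–Schwarz inequality bounds its square by $2W_{\rm ch}\int_0^1\dot q\cdot M\dot q\,d\lambda$. This proves Eq. (8).

The constant can hardly be improved. Take one charge with linear response, $G=\frac12\chi(v+t_*-t)^2$ for $t<t_*$, together with $J=U$ and $M=(n-1)U$. Then $\Pi=\chi t^2$ and

$$W_{\rm ch}=\tfrac12\chi(t_*-t)^2\left[\frac1{1+\chi U}-\frac1{1+n\chi U}\right].$$

At $\chi U=n^{-1/2}$,

$$\frac{\dot W_{\rm ch}^2}{\Pi W_{\rm ch}}=2\,\frac{\sqrt n-1}{\sqrt n+1}.$$

For $n=2$ this equals 0.343, compared with $\frac12\ln2=0.347$.

### B. Direction of the bond-length change

In the model of Sec. II B, both kinds of competition cost energy, but they exert opposite forces:

$$W_{\rm ch}>0,\quad\dot W_{\rm ch}<0;\qquad\qquad \dot W_{\rm orb}\ge W_{\rm orb}\ge0. \tag{10}$$

We begin with the charge term. The susceptibility is diagonal, with entries $\chi_1>0$ and $\chi_2\ge0$, and $a_2=0$. With $J_{ik}$ the elements of $J_\lambda$, define

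$$\zeta=\frac{J_{12}\chi_2}{1+J_{22}\chi_2},\qquad \hat J=J_{11}-\zeta J_{12}.$$

Equation (6) implies $0\le\zeta<1$ and $\hat J>0$. The solution of Eq. (9) is

$$\dot q_1=\frac{a_1}{1+\chi_1\hat J},\qquad \dot q_2=-\zeta\dot q_1,\qquad \dot u=-\hat J\dot q_1 . \tag{11}$$

Both $\Gamma$ and $\tilde\Gamma$ are homogeneous of degree one in $(t,u)$. Hence $a_1=-u\chi_1<0$, and

$$\dot q_1<0,\qquad 0<\dot u<u. \tag{12}$$

Next, $q\cdot M\dot q=h\,\dot q_1$, where

$$h=\tfrac12Uq_1+(1-\zeta)V(q_1+q_2)>0 .$$

It follows that $\dot W_{\rm ch}=\int_0^1h\,\dot q_1\,d\lambda<0$. The inequality $W_{\rm ch}>0$ follows from $U>0$ and $q_1>0$.

We turn to the orbital term. At low coverage no Ru atom is shared, so $BB^\dagger$ is block diagonal, with one block per O atom. At high coverage the same diagonal blocks are joined by off-diagonal ones. In a basis that diagonalizes the blocks,

$$z_i=\sum_jP_{ij}\tilde z_j ,$$

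where $P$ is the doubly stochastic matrix of squared eigenvector components.

The function $(u^2+t^2z)^{1/2}$ is concave in $z$, and $u(u^2+t^2z)^{-1/2}$ is convex. Jensen's inequality therefore gives

$$D\ge0,\qquad \partial_uD\le0. \tag{13}$$

By homogeneity, $t\partial_tD=D-u\,\partial_uD$. Using Eqs. (12) and (13),

$$\dot D=D+(\dot u-u)\,\partial_uD\ge D .$$

Integration over $\lambda$ completes the proof of Eq. (10).

These signs determine the shift of the minimum. Adding $E(r_0)\le E(\tilde r)$ and $\tilde E(\tilde r)\le\tilde E(r_0)$ gives $W(\tilde r)\le W(r_0)$. If charge competition acts alone, $W'>0$, so $\tilde r\le r_0$. Equality is excluded because $\tilde E'(r_0)=W'(r_0)>0$. Moreover, $L\ge W(\tilde r)>0$.

**Charge competition alone thus always gives a shorter bond and weaker adsorption**, for every repulsion $\Phi$. By the same argument, a nonzero orbital competition alone gives a longer bond and weaker adsorption.

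The first conclusion used only $a_1<0$, so it extends beyond narrow $d$ levels. Let each O orbital lie $u>0$ below $E_F$ and couple to its own metallic band [11], with any density of states $\rho$ symmetric about $E_F=0$. Its Green function at imaginary frequency is $[u+i(\omega+t^2m)]^{-1}$, where

$$m(\omega)=\int\frac{\omega\rho(\epsilon)\,d\epsilon}{\omega^2+\epsilon^2}>0 .$$

Its occupation, including spin, is

$$1+\frac2\pi\int_0^\infty\frac{u\,d\omega}{u^2+(\omega+t^2m)^2}.$$

This decreases with $t$, so again $a_1<0$.

### C. Upper limit of the shortening

Suppose that $\delta>0$ and that the bond does not soften under compression, so that $E''\ge K$ on $[\tilde r,r_0]$. We show that

$$K^2\delta^2\le\tfrac12(\ln n)\,\beta^2\,\Pi_{\max}\left(L-\tfrac12K\delta^2\right), \tag{14}$$

with $\Pi_{\max}$ evaluated at $\tilde r$. This holds for any electronic structure if $D=0$, and for the $p$–$d$ model with any amount of orbital competition.

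Equilibrium at $\tilde r$ requires $W'(\tilde r)=-E'(\tilde r)\ge K\delta$. Neither $W_{\rm orb}$ nor $W_0$ increases with $r$, so

$$K\delta\le\beta|\dot W_{\rm ch}|.$$

Neither of these terms is negative, so

$$W_{\rm ch}(\tilde r)\le W(\tilde r)=L-[E(\tilde r)-E(r_0)]\le L-\tfrac12K\delta^2 .$$

Inserting these two relations in Eq. (8) gives Eq. (14).

In the $p$–$d$ model, $\Pi_{\max}$ can be eliminated in three steps.

(i) A splitting $\varepsilon=(u^2+t^2z)^{1/2}$ contributes $u^2t^2z/\varepsilon^3\le\varepsilon/4$ to $\Pi$. Since $\tilde\Gamma\le\Gamma$, we have $\Pi\le\frac14\Gamma(t,u_\lambda)$ for every $\lambda$.

(ii) Differentiating the self-consistency equations with respect to $\lambda$ gives $\partial_\lambda q_1=\chi_1\partial_\lambda u-\partial_uD$ and, after eliminating $q_2$, $\partial_\lambda u=-\hat J\partial_\lambda q_1-h$. Hence

$$(1+\chi_1\hat J)\,\partial_\lambda u=\hat J\,\partial_uD-h<0 ,$$

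and $\Gamma(t,u_\lambda)$ is largest at $\lambda=0$.

(iii) By Eq. (12), $u/t$ decreases with $t$, and so does $\Gamma/t$. At $\tilde r$, therefore, $\Gamma\le\Gamma_0e^{\beta\delta}$.

For $n=2$ these steps give

$$\boxed{\;K^2\delta^2\le\frac{\ln2}{8}\,\beta^2\,\Gamma_0\,e^{\beta\delta}\left(L-\tfrac12K\delta^2\right)\;} \tag{15}$$

No atomic charge, Coulomb parameter, hopping matrix or form of repulsion appears in this inequality.

With the data of Sec. II C, the right side is nonnegative only for $\delta<0.14$ Å. In this range the ratio of the left side to the right side increases with $\delta$. At $\delta=0.045$ Å the two sides are 1.07 and 1.04 eV$^2$/Å$^2$. Consequently,

$$\delta<0.045\ \text{Å}. \tag{16}$$

Table 1 shows how this limit depends on the input.

### D. Exact solution

Both bond lengths can be obtained in closed form for three identical $\sigma$ bonds. We set $z_j=1$, $D=V=W_0=0$ and $U_2=U$. Each bond has $t\propto e^{-\beta r}$ and a repulsion $t^2/2s$.

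A bond of polarity $x=u/\varepsilon$ transfers $y=x-\frac13$ electrons. Apart from the Hartree term, its energy is

$$\frac{t^2}{2s}-t\sqrt{1-x^2}-\Delta x .$$

The minimum lies at $t=s\sqrt{1-x^2}$. There the splitting equals $s$, the energy is $-\frac12s(1-x^2)-\Delta x$, and

$$r=\text{const}-\frac1{2\beta}\ln(1-x^2). \tag{17}$$

The total energy is now quadratic in the charges. Let $\nu=1$ or $2$ be the number of O neighbors of Ru(1). With $\Delta'=\Delta-s/3$ and $Q=2y_1+y_2$, minimization gives

$$Q=\frac{\Delta'}{U_{\rm O}+R_\nu},\qquad \frac1{R_\nu}=\frac2{s+\nu U}+\frac1{s+U},$$

$$y_1=\frac{R_\nu Q}{s+\nu U},\qquad y_2=\frac{R_\nu Q}{s+U},\qquad E=\text{const}-\tfrac12\Delta'Q. \tag{18}$$

Assume $\Delta'>0$, $U_{\rm O}>0$ and polarities below one. Since $R_2>R_1$, the charge $Q$ falls with coverage, while $R_\nu Q$ and hence $y_2$ rise. Therefore $y_1$ falls. For all such parameters, **the adsorption weakens, Ru(1)–O shortens and Ru(2)–O lengthens**. These are the three signs reported in Ref. [1].

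Differentiating Eq. (2) twice, with Eq. (11), gives the low-coverage stiffness

$$K=2\beta^2s(1-x_1^2)\left[1-\frac{x_1^2}{1+\chi_1\hat J}\right],$$

where $\chi_1=2(1-x_1^2)/s$ and $\chi_2=1/s$.

As an illustration, take $s=7$ eV, $\beta=1.8$ Å$^{-1}$, $U=4$ eV, $U_{\rm O}=2$ eV, and $Q=0.8$ at low coverage. These values were chosen to give $L=0.22$ eV and $K=23$ eV/Å$^2$, and they are not unique. The polarities change from 0.600 to $x_1=0.542$ and $x_2=0.618$. The resulting bond-length changes are listed in Table 2.

## IV. Discussion

The results bear on four aspects of the anomaly.

**1. Mechanism.** A Ru(1) atom that supplies two O atoms is more highly charged, and its $d$ level moves toward the O $2p$ level. Its bonds become less polar and more covalent, and they contract. The charging costs more energy than the added covalency returns.

Equation (10) shows that O–O repulsion acts in the same direction. The suggestions of O–O repulsion and reduced ionicity in Ref. [1] are thus two aspects of one mechanism. Equation (4) separates it from orbital competition, which opposes it. A near cancellation of the two forces would account for the small change found in DFT, although we have not shown that this occurs.

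**2. Effective medium theory.** The remaining suggestion, a depletion of the density offered by Ru(1), cannot give the reported pattern in the usual EMT form [12]. Write

$$E=F\big(2\eta\rho_1(r_1)+\rho_2(r_2)\big)+2\phi_1(r_1)+\phi_2(r_2),$$

where $\eta$ falls with coverage. For repulsions $\phi_i$ that are steeper than the density tails $\rho_i$, the ratios $g_i=\phi_i'/\rho_i'$ are positive and decreasing.

Eliminating $F'$ from the two equilibrium conditions gives

$$g_1(r_1)=\eta\,g_2(r_2).$$

If $\eta$ falls and $r_2$ does not decrease, then $r_1$ must increase. This holds for every embedding function $F$.

**3. Size of the effect.** If their errors are independent, the LEED lengths give $\delta=0.07\pm0.085$ Å. Equation (16) lowers the upper end of this range by more than a factor of three. It remains compatible with both LEED and DFT, but excludes the central LEED value.

Reaching 0.07 Å by changing a single input would require $K<15$ eV/Å$^2$, $L>0.5$ eV or $\Gamma_0>39$ eV. Simultaneous errors of 20–40% in all three would also suffice (Table 1). For an arbitrary substrate with $D=0$, Eq. (14) requires $\Pi_{\max}>11$ eV, whereas the $p$–$d$ model allows about 4 eV.

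Ru(0001) provides a check. There all three orbitals form one group, $n=4$, $L=0.79$ eV and $K=3k=34$ eV/Å$^2$. Assuming the same splitting per orbital, the same derivation gives $\delta<0.10$ Å. The shortening found by both LEED and DFT is 0.03 Å [1].

**4. Limitations.** Equation (8) is exact under its stated hypotheses. The number in Eq. (16) also rests on the $p$–$d$ model and on an estimated stiffness, so it is not a new structure determination.

The assumption of empty antibonding states matters. Stokbro and Baroni showed that orbital sharing can be attractive when the metal level lies below $E_F$ [6], and $W_{\rm ch}$ could then exceed $L$. The model also does not distinguish between the half-monolayer arrangements of Ref. [1], whose DFT Ru(1)–O lengths differ by up to 0.02 Å.

Finally, we do not explain the shift of the stretch mode from 67 to 64 meV or the superlinear rise of the work function. The latter led the authors of Ref. [1] to reject a reduced ionicity. However, their work functions correspond to dipoles of only 0.06–0.07 $e$Å per atom, more than ten times smaller than that of a charge $0.8e$ at a height of 1 Å. Such a small remainder depends on the metallic screening charge and need not follow the bond polarity.

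## V. Summary

We derived a nearly optimal inequality between the energy cost of charge competition and the force it exerts on a chemisorption bond. In a self-consistent $p$–$d$ model of O/Ru(10$\bar1$0), charge competition weakens and shortens the Ru(1)–O bond, while orbital competition weakens and lengthens it. An exact solution reproduces the signs of the reported energy change and of both bond-length changes. With the published data, the model limits the shortening to less than 0.045 Å. A structure determination accurate to about 0.01 Å would test this prediction.

## Tables

**Table 1.** Upper limit of the Ru(1)–O shortening from Eq. (15), rounded upward. The first row uses the input of Sec. II C.

| $L$ (eV) | $K$ (eV/Å$^2$) | $\Gamma_0$ (eV) | $\beta$ (Å$^{-1}$) | Limit on $\delta$ (Å) |
|---|---|---|---|---|
| **0.22** | **23** | **14** | **2.0** | **0.045** |
| 0.22 | 23 | 14 | 1.7 | 0.038 |
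| 0.22 | 23 | 18 | 2.0 | 0.050 |
| 0.30 | 23 | 14 | 2.0 | 0.053 |
| 0.22 | 18 | 14 | 2.0 | 0.057 |
| 0.30 | 18 | 18 | 2.0 | 0.075 |

**Table 2.** Changes on going from c(2×4)-2O to (2×1)pg-2O. The LEED errors combine those of the two phases in quadrature.

| | Energy loss (eV) | Ru(1)–O (Å) | Ru(2)–O (Å) |
|---|---|---|---|
| LEED [1] | – | $-0.07\pm0.085$ | $+0.01\pm0.085$ |
| DFT [1] | 0.22 | $+0.02$ | $+0.01$ |
| Limit, Eq. (15) | 0.22 (input) | $>-0.045$ | – |
| Exact solution, Sec. III D | 0.22 (adjusted) | $-0.027$ | $+0.010$ |
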